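# Equivariant line bundles on the Drinfeld half-plane and supersingular representations: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junger classified the equivariant line bundles on the semistable model of the Drinfeld half-plane. Over $\mathbb Q_p$, he matched the positive bundles of weight $-1$ on its special fibre with the supersingular representations of an index two subgroup of $\mathrm{GL}_2(\mathbb Q_p)$. We give short proofs of both theorems, valid for every $p$. The first uses no Cartier theory or deformation theory. The second uses no classification of supersingular representations, and Breuil's irreducibility theorem comes out as a consequence.

**Contents.** Introduction. 1. Conventions on the Drinfeld half-plane. 2. Equivariant bundles. 3. The modular line bundles. 4. Mod $p$ cohomology of equivariant bundles.

## Introduction

Let $K$ be a finite extension of $\mathbb Q_p$ with residue field $\mathbb F=\mathbb F_q$. Put $G=\mathrm{GL}_2(K)$, and let $[G]_2$ be the subgroup on which the valuation of the determinant is even. We write $\mathbb H$ for the Drinfeld half-plane over $\breve K$, $\hat{\mathbb H}$ for its semistable model, and $\bar{\mathbb H}$ for the special fibre.

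Teitelbaum [Te93] and Grosse-Klönne [GK04] studied integral structures on the bundles $\mathcal O(k)$ of $\mathbb H$. Junger [Ju23] then determined all equivariant line bundles on $\hat{\mathbb H}$. Related classifications on the generic fibre are due to Ardakov–Wadsley [AW23] and Linden [Li25]. Junger's answer involves the following bundles, where $\mathfrak X$ is Drinfeld's universal formal module and $\Pi$ is a uniformizer of the quaternion algebra acting on it:

- the twists $\mathcal O(\chi)$ of the structure sheaf by characters with values in $\mathcal O_{\breve K}^*$;
- the two summands $\omega_0,\omega_1$ of $\mathrm{Lie}(\mathfrak X)^\vee$;
- two summands $\mathscr L_0,\mathscr L_1$ of the augmentation ideal of $\mathfrak X[\Pi]$;
- the sheaf $\Omega^1(\log)$ of logarithmic differentials.

The curve $\bar{\mathbb H}$ is a tree of projective lines, which form two orbits under $[G]_2$. A line bundle with $[G]_2$-invariant class therefore has two degrees $(k_0,k_1)$, called its *orders*. Its *weight* is $-(k_0+k_1)/(q-1)$, and it is *positive* if $k_0,k_1\ge0$.

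**Theorem 1** ([Ju23, Théorème 1 and §2.4]).

1. *The group $\mathrm{Pic}_{[G]_2}(\hat{\mathbb H})$ is generated by the characters and $\omega_0,\omega_1,\mathscr L_0,\mathscr L_1$. A line bundle with $[G]_2$-invariant class has a $[G]_2$-equivariant structure if and only if its weight is an integer.*
2. *The group $\mathrm{Pic}_G(\hat{\mathbb H})$ is generated by the characters and $\Omega^1(\log)$. A line bundle with $G$-invariant class has a $G$-equivariant structure if and only if its weight is an even integer.*
3. *Neither $\mathcal O(1)$ nor any twist of it by a character is the generic fibre of a $G$-equivariant line bundle on $\hat{\mathbb H}$.*

The main step is to find the orders of $\omega_i$ and $\mathscr L_i$. In [Ju23, §§3–4] this is done by describing the Cartier module at every point of $\bar{\mathbb H}$ and studying its first-order deformations. The triviality of $\mathscr L_0\otimes\mathscr L_1$ is imported from [Pan17, Ju22].

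We keep one ingredient of these papers, the computation of the conormal sheaf of $\mathfrak X[\Pi]$ in two ways. Symmetry alone determines the divisors of the maps $\Pi:\omega_{i+1}\to\omega_i$, and the orders then follow from two linear equations.

For the second theorem, an equivariant bundle on $\bar{\mathbb H}$ is called *smooth* if an open subgroup acts trivially on its fibre at a node, and $H^0(\bar{\mathbb H},\mathscr L)^\vee$ denotes the continuous dual. Both conventions are implicit in [Ju23]. The definition of supersingular representations is recalled in §4.2.

**Theorem 2** ([Ju23, Théorème 6]). *Let $K=\mathbb Q_p$. The map*
$$\mathscr L\longmapsto \pi(\mathscr L):=H^0(\bar{\mathbb H},\mathscr L)^\vee$$
*is a bijection from the classes of smooth positive $[G]_2$-equivariant line bundles of weight $-1$ on $\bar{\mathbb H}$ to the classes of irreducible supersingular representations of $[G]_2$.*

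The proof in [Ju23] uses Theorem 1, the structure of the spherical Hecke algebra, and the classifications of Breuil [Br03], Abdellatif [Ab14] and Cheng [Ch13]. Ours uses none of these. Schur's lemma and a dimension count identify $\pi(\mathscr L)$ with a cokernel of the Hecke operator. Irreducibility and injectivity both come from one observation: any vector can be moved into half of the tree, and there a unipotent matrix acts with a single Jordan block.

Several of the ideas are borrowed. Section 2 streamlines arguments of [Ju23], and its lifting step is of the kind used in [GK04]. Presentations of supersingular representations on the tree appear in [Pas04] and [AB15]. The half-tree module of §4.3 is Paškūnas's $M_\sigma$, whose structure under the unipotent group is determined in [Pas10, §4]. The use of such modules to reprove Breuil's theorem goes back to Emerton [Em08].

Besides the standard description of $\hat{\mathbb H}$, we quote three things. Drinfeld's and Raynaud's theorems (§1.3) are needed already to define the bundles in Theorem 1. The list of irreducible representations of $\mathrm{GL}_2(\mathbb F_p)$ (§4.2) is needed already to define the representations in Theorem 2.

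### Notation

Write $q=p^f$. Let $\varpi$ be a uniformizer of $K$, let $\breve K$ be the completed maximal unramified extension, and let $e_1,e_2$ be the standard basis. Put
$$w=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\qquad \alpha=\begin{pmatrix}1&0\\0&\varpi\end{pmatrix},\qquad u=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Let $I\subset\mathrm{GL}_2(\mathcal O_K)$ be the group of matrices that are upper triangular modulo $\varpi$, and let $I_1$ be its pro-$p$ Sylow subgroup. Set
$$G_1=\mathrm{GL}_2(\mathcal O_K)\varpi^{\mathbb Z},\qquad G_0=wG_1w^{-1},\qquad J=G_0\cap G_1=I\varpi^{\mathbb Z}.$$
The index $i$ runs over $\mathbb Z/2$. If $\mathscr L$ is $[G]_2$-equivariant, so is its transport by $w$, which we denote $\mathscr L^w$.

## 1. Conventions on the Drinfeld half-plane

### 1.1. The Bruhat–Tits tree

The vertices are the homothety classes of lattices in $K^2$. Let $s_1=[\mathcal O_K^2]$, $s_0=ws_1$ and $a_0=\{s_0,s_1\}$. The group $[G]_2$ has two orbits of vertices: the *even* ones, containing $s_0$, and the *odd* ones, containing $s_1$. It is transitive on edges. The stabilizers of $s_0,s_1,a_0$ in $[G]_2$ are $G_0,G_1,J$, and $w$ exchanges $s_0$ and $s_1$.

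For $n\ge0$, the vertices at distance $n$ from $s_1$ and $n+1$ from $s_0$ are the classes of the lattices
$$\langle \varpi^ne_1,\ be_1+e_2\rangle,\qquad b\in\mathcal O_K/\varpi^n.$$
Let $A_n$ be the set of edges leaving these vertices in the direction of $s_0$, so that $A_0=\{a_0\}$. Put $A=\bigcup_n A_n$. Every edge lies in $A$ or in $wA$. We shall use two facts.

- **(T1)** For every edge $a$, we have $\alpha^{-n}a\in A$ for all large $n$. Indeed, $\alpha^{-n}a$ stays at a fixed distance from $\alpha^{-n}s_1$, which is the vertex with $b=0$ at level $n$.
- **(T2)** If $K=\mathbb Q_p$, then $u$ permutes $A_n$ in a single cycle, since it acts on $\mathbb Z/p^n$ by $b\mapsto b+1$.

### 1.2. The integral model and its special fibre

We refer to [BC91, Chapter I]. The formal scheme $\hat{\mathbb H}$ has one chart for each edge, with ring
$$\mathcal O_{\breve K}\big\langle X,Y,(X^{q-1}-1)^{-1},(Y^{q-1}-1)^{-1}\big\rangle/(XY-\varpi).$$
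This ring is a regular domain.

The special fibre is reduced. It has one component $\mathbb P_s\cong\mathbb P^1_{\bar{\mathbb F}}$ for each vertex $s$ and one node $x_a$ for each edge $a$. The nodes on $\mathbb P_s$ are its $q+1$ rational points. The group $G_1$ acts on $\mathbb P_{s_1}=\mathrm{Proj}\,\mathrm{Sym}(\bar{\mathbb F}^2)$ through $\mathrm{GL}_2(\mathbb F)$, and $x:=x_{a_0}$ is the zero of $e_1$.

Put $\mathrm{ord}_s\mathscr L=\deg(\mathscr L|_{\mathbb P_s})$, so that $k_i=\mathrm{ord}_{s_i}\mathscr L$. For example, $\Omega^1(\log)$ is generated on a chart by $dX/X$. It restricts on $\mathbb P_s$ to the sheaf of differentials with simple poles at the nodes, so its orders are $(q-1,q-1)$.

For every line bundle $\mathscr L$ on $\bar{\mathbb H}$, normalization gives an exact sequence
$$0\to H^0(\bar{\mathbb H},\mathscr L)\to\prod_sH^0(\mathbb P_s,\mathscr L)\xrightarrow{\ \partial\ }\prod_a\mathscr L|_{x_a}\to H^1(\bar{\mathbb H},\mathscr L)\to\prod_sH^1(\mathbb P_s,\mathscr L).\tag{1}$$
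At each node, $\partial$ is the value on the even branch minus the value on the odd branch. We give $H^0(\bar{\mathbb H},\mathscr L)$ the topology induced by the product of the discrete spaces $H^0(\mathbb P_s,\mathscr L)$.

### 1.3. Modular interpretation

This subsection is used only for Theorem 1. Let $\mathcal O_{(2)}$ be the ring of integers of the unramified quadratic extension of $K$. Let $\mathcal O_D=\mathcal O_{(2)}[\Pi]$, where $\Pi^2=\varpi$ and $\Pi b=\bar b\,\Pi$, with $\bar b$ the Galois conjugate of $b$.

By Drinfeld's theorem ([Dr76], [BC91, Chapter II]), $\hat{\mathbb H}$ carries a universal special formal $\mathcal O_D$-module $\mathfrak X$ of height $4$. We use only the following properties.

- **(D1)** The sheaf $\omega=\mathrm{Lie}(\mathfrak X)^\vee$ is a sum of line bundles $\omega_0\oplus\omega_1$, on which $\mathcal O_{(2)}$ acts through its two $\mathcal O_K$-embeddings in $\mathcal O_{\breve K}$. Thus $\Pi$ induces maps $\Pi_i:\omega_{i+1}\to\omega_i$ with $\Pi_i\Pi_{i+1}=\varpi$.
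- **(D2)** The kernel $\mathfrak X[\Pi]$ is finite locally free of rank $q^2$.
- **(D3)** The action of $G$ lifts to $\mathfrak X$ and commutes with $\Pi$. Elements of $[G]_2$ commute with $\mathcal O_{(2)}$. The other elements act on it by Galois conjugation, so they exchange $\omega_0$ and $\omega_1$.

The group $\mathfrak X[\Pi]$ is a scheme in vector spaces over $\mathcal O_D/\Pi=\mathbb F_{q^2}$. Let $\mathcal I$ be its augmentation ideal. The group $\mathbb F_{q^2}^*\subset\mathcal O_{(2)}^*$ acts by pullback on $\omega$ and on $\mathcal I$. Let $\theta$ be its character on $\omega_0$, so that $\theta^q$ is its character on $\omega_1$.

The rings of our charts are domains of characteristic zero, so Raynaud's theorem [Ra74, Proposition 1.2.2, Théorème 1.4.1, Corollaire 1.5.1] applies. It says the following.

- **(R)** For $j\in\mathbb Z/2f$, the $\theta^{p^j}$-eigensheaf $\mathcal I_j$ of $\mathcal I$ is a line bundle. If the $z_j$ are local generators, there are functions $\delta_j$ such that, locally,
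$$\mathcal O_{\mathfrak X[\Pi]}=\mathcal O\big[z_j: j\in\mathbb Z/2f\big]\big/\big(z_{j-1}^p-\delta_jz_j\big)_j.$$

We set $\mathscr L_0=\mathcal I_0$ and $\mathscr L_1=\mathcal I_f$. By (D3), the $\omega_i$ and $\mathscr L_i$ are $[G]_2$-equivariant.

## 2. Equivariant bundles

### 2.1. Bundles on the integral model

**Lemma 2.1.** *A line bundle on $\hat{\mathbb H}$ is determined by its orders at all vertices. For $H=G$ or $[G]_2$, two $H$-equivariant line bundles with the same orders differ by a character $H\to\mathcal O_{\breve K}^*$.*

*Proof.* Suppose that all orders of $\mathscr L$ vanish, and put $\bar{\mathscr L}=\mathscr L/\varpi$. Then $H^1(\mathbb P_s,\bar{\mathscr L})=0$, and $H^0(\mathbb P_s,\bar{\mathscr L})$ maps isomorphically to each fibre.

The components form a tree. So a family $\varphi=(\varphi_s)$ in (1) is determined by $\varphi_{s_1}$ and $\partial\varphi$, and these can be prescribed freely. Hence $H^1(\bar{\mathbb H},\bar{\mathscr L})=0$, and $H^0(\bar{\mathbb H},\bar{\mathscr L})$ is spanned by a nowhere vanishing section. This section lifts successively through the sequences
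$$0\to\bar{\mathscr L}\to\mathscr L/\varpi^{n+1}\to\mathscr L/\varpi^n\to0,$$
and the limit trivializes $\mathscr L$.

Taking $\mathscr L=\mathcal O$, we see that every global function is a constant plus $\varpi$ times a global function. Iterating gives $\mathcal O(\hat{\mathbb H})=\mathcal O_{\breve K}$. An equivariant structure on $\mathcal O$ is therefore a character. ∎

### 2.2. Bundles on the special fibre

Let $\mu_0,\mu_1:J\to\mathbb F^*$ be the characters that are trivial on $\varpi$ and send $g\in I$ to the reductions of $g_{11}$ and $g_{22}$ respectively. Conjugation by $w$ exchanges them.

Let $\mathcal O_1(k)$ be the $G_1$-equivariant bundle $\mathcal O(k)$ on $\mathbb P_{s_1}$, with $\varpi$ acting trivially. Let $\mathcal O_0(k)$ be its transport by $w$ to $\mathbb P_{s_0}$. The fibre of $\mathcal O_1(1)$ at $x$ is $\bar{\mathbb F}^2/\bar{\mathbb F}e_1$, so $J$ acts on $\mathcal O_i(k)|_x$ by $\mu_i^k$.

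**Lemma 2.2.** *The formulas $\mathscr L|_{\mathbb P_{s_i}}\cong\mathcal O_i(k_i)\otimes\psi_i$ identify $\mathrm{Pic}_{[G]_2}(\bar{\mathbb H})$ with the set of quadruples $(k_0,k_1,\psi_0,\psi_1)$, where $k_i\in\mathbb Z$ and $\psi_i:G_i\to\bar{\mathbb F}^*$ are characters, such that*
$$\mu_0^{k_0}\psi_0=\mu_1^{k_1}\psi_1\quad\text{on }J.\tag{2}$$

*Proof.* A line bundle on $\bar{\mathbb H}$ consists of a line bundle on each component and an identification of the two fibres at each node. By the description of orbits and stabilizers in §1.1, an equivariant one consists of $G_i$-equivariant bundles on the two curves $\mathbb P_{s_i}$ and a $J$-isomorphism between their fibres at $x$.

Automorphisms of a line bundle on $\mathbb P^1$ are scalars. So these two bundles have the stated form, for unique $k_i$ and $\psi_i$. The isomorphism of fibres exists exactly when (2) holds. Any two choices of it differ by a scalar, which is absorbed by an automorphism of the bundle on $\mathbb P_{s_0}$. ∎

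Since $J$ is open, the bundle is smooth exactly when $\psi_0$ and $\psi_1$ are smooth.

**Proposition 2.3.** *Every $\mathscr L\in\mathrm{Pic}_{[G]_2}(\bar{\mathbb H})$ has integral weight. If $\mathscr L^w\cong\mathscr L$, then $k_0=k_1$ is divisible by $q-1$, so the weight is even.*

*Proof.* Let $c\in\mathcal O_K^*$ lift a generator of $\mathbb F^*$. The matrices $\mathrm{diag}(c,1)$ and $\mathrm{diag}(1,c)$ are conjugate by any antidiagonal matrix, and both $G_0$ and $G_1$ contain one. So both $\psi_i$ are trivial on $h=\mathrm{diag}(c,c^{-1})$. Evaluating (2) at $h$ gives $k_0\equiv-k_1\pmod{q-1}$.

If $\mathscr L^w\cong\mathscr L$, then $k_0=k_1$, and the character (2) is invariant under conjugation by the antidiagonal matrix $w$. It is therefore trivial on $h$, which means that $q-1$ divides $k_0$. ∎

## 3. The modular line bundles

### 3.1. Computation of the orders

**Proposition 3.1.** *For a suitable numbering of the two embeddings in* (D1)*, the orders are:*

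| | $\omega_0$ | $\omega_1$ | $\mathscr L_0$ | $\mathscr L_1$ |
|---|---|---|---|---|
| $\mathrm{ord}_{s_0}$ | $-1$ | $q$ | $-1$ | $1$ |
| $\mathrm{ord}_{s_1}$ | $q$ | $-1$ | $1$ | $-1$ |

*Proof.* Let $Z_i$ be the zero divisor of $\Pi_i$. By (D1),
$$Z_0+Z_1=\mathrm{div}(\varpi)=\sum_s\mathbb P_s.$$
Since the charts are regular, $Z_0$ and $Z_1$ are sums of components, and each component occurs in exactly one of them, with multiplicity one. By (D3), they are stable under $[G]_2$ and exchanged by $w$. We may therefore number them so that $Z_0$ is the sum of the even components and $Z_1$ the sum of the odd ones.

The divisor $Z_1$ meets $\mathbb P_{s_0}$ transversally in $q+1$ points, and $Z_0+Z_1$ is principal. Hence
$$\mathrm{ord}_{s_0}\mathcal O(Z_1)=q+1,\qquad \mathrm{ord}_{s_0}\mathcal O(Z_0)=-(q+1).$$

Next we compute $\mathcal I/\mathcal I^2$ twice. It equals $\omega/\Pi\omega$ because $\mathfrak X[\Pi]$ is the kernel of $\Pi$, and it can also be read from (R). This gives
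$$\omega_0|_{Z_0}\oplus\omega_1|_{Z_1}\ \cong\ \mathcal I/\mathcal I^2\ \cong\ \bigoplus_{j}\mathcal I_j/\delta_j\mathcal I_j.$$
Compare eigensheaves. The $2f$ characters $\theta^{p^j}$ are distinct, and only $\theta$ and $\theta^q$ occur on the left. So $\delta_j$ is a unit for $j\ne0,f$, and $\mathscr L_i/\delta_{if}\mathscr L_i\cong\omega_i|_{Z_i}$. Taking annihilators shows that $\delta_{if}$ is a local equation of $Z_i$.

Iterating the equations in (R) now gives $z_{(i-1)f}^{\,q}=(\text{unit})\cdot\delta_{if}\,z_{if}$. Thus multiplication identifies $\mathscr L_{i+1}^{\otimes q}$ with $\mathscr L_i(-Z_i)$. Altogether,
$$\mathscr L_{i+1}^{\otimes q}\cong\mathscr L_i(-Z_i),\qquad \omega_i|_{Z_i}\cong\mathscr L_i|_{Z_i},\qquad \omega_{i+1}\cong\omega_i(-Z_i).$$

Put $l_i=\mathrm{ord}_{s_0}\mathscr L_i$. The first isomorphism, for $i=0$ and $i=1$, gives
$$ql_1=l_0+(q+1),\qquad ql_0=l_1-(q+1).$$
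Hence $l_0=-1$ and $l_1=1$. The second gives $\mathrm{ord}_{s_0}\omega_0=-1$, because $\mathbb P_{s_0}\subset Z_0$. The third then gives $\mathrm{ord}_{s_0}\omega_1=q$. Exchanging the indices $0$ and $1$ gives the orders at $s_1$. ∎

*Remark.* Our $\mathscr L_i$ belongs to the same character as $\omega_i$. The table in [Ju23, Lemme 3] is the one above with the names $\mathscr L_0,\mathscr L_1$ exchanged. This has no effect on Theorem 1.

### 3.2. Proof of Theorem 1

(1) By Proposition 2.3, the orders of a $[G]_2$-equivariant bundle lie in the lattice
$$\{(k_0,k_1)\in\mathbb Z^2:\ q-1\mid k_0+k_1\}.$$
The orders $(-1,q)$ of $\omega_0$ and $(-1,1)$ of $\mathscr L_0$ form a basis of this lattice. By Lemma 2.1, every invariant class of integral weight is some $\omega_0^{\otimes m}\otimes\mathscr L_0^{\otimes n}$, and every equivariant bundle is a twist of one of these by a character.

(2) A $G$-equivariant bundle satisfies $\mathscr L^w\cong\mathscr L$. By Proposition 2.3 its orders are a multiple of $(q-1,q-1)$. For a $G$-invariant class, this condition says exactly that the weight is even. These orders are realized by the powers of $\Omega^1(\log)$, and Lemma 2.1 again concludes.

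(3) The element $-1\in G$ acts trivially on $\hat{\mathbb H}$, hence on $\Omega^1(\log)$. It lies in the commutator subgroup $\mathrm{SL}_2(K)$, so every character is trivial on it. By (2), it acts trivially on every $G$-equivariant line bundle on $\hat{\mathbb H}$. On every twist of $\mathcal O(1)$ it acts by $-1$. ∎

## 4. Mod $p$ cohomology of equivariant bundles

In this section $q=p$. Let $\mathcal P\subset\mathrm{Pic}_{[G]_2}(\bar{\mathbb H})$ be the set of smooth positive bundles of weight $-1$. Their orders satisfy
$$k_0,k_1\ge0,\qquad k_0+k_1=p-1.$$
The set $\mathcal P$ is stable under $\mathscr L\mapsto\mathscr L^w$.

### 4.1. Generators and relations

For $\mathscr L\in\mathcal P$, put
$$\pi=\pi(\mathscr L),\qquad V_s=V_s(\mathscr L)=H^0(\mathbb P_s,\mathscr L)^\vee,\qquad E_a=(\mathscr L|_{x_a})^\vee,\qquad E=E_{a_0}.$$
Evaluation at $x_a$ gives maps $E_a\to V_s$ for $s\in a$. By (1), $H^0(\bar{\mathbb H},\mathscr L)$ is the full linear dual, with the weak topology, of the cokernel of the transpose of $\partial$. Hence
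$$\pi=\mathrm{coker}\Big(\bigoplus_aE_a\to\bigoplus_sV_s\Big).\tag{3}$$

**Lemma 4.1.** *For $s\in a$, the maps $E_a\to V_s\to\pi$ are injective. Any $p$ of the $p+1$ lines $E_a$ with $a\ni s$ span $V_s$. The representation $\pi$ is smooth and generated by $E$.*

*Proof.* The degrees are nonnegative, so a section on a component can take any prescribed value at one node. Working outwards in the tree, it follows that every section on $\mathbb P_s$ extends to $\bar{\mathbb H}$. Dualizing gives the two injections.

A section of a bundle of degree at most $p-1$ on $\mathbb P^1$ that vanishes at $p$ points is zero. This is the second assertion. The third follows because $[G]_2$ is transitive on edges and $E$ is fixed by an open subgroup. ∎

### 4.2. Serre weights and the Hecke operator

We recall some standard facts and definitions from [BL94]; see also [Br03, §2]. The finite-dimensional smooth irreducible $\bar{\mathbb F}$-representations of $G_1$, called *Serre weights*, are the
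$$\sigma=\mathrm{Sym}^k\bar{\mathbb F}^2\otimes\psi,\qquad 0\le k\le p-1,\quad\psi\text{ a smooth character}.$$
The pair $(k,\psi)$ is determined by $\sigma$, and $\bar{\mathbb F}e_1^k$ is the only $I$-stable line in $\sigma$. Serre weights of $G_0$ are obtained by transport by $w$.

Write
$$W=\text{c-ind}_{G_1}^G\sigma=\bigoplus_sW_s,\qquad W_{s_1}=\sigma,\quad gW_s=W_{gs}.$$
The Hecke operator $T$ is the $G$-endomorphism of $W$ that sends each $W_s$ into the sum of the $W_t$ with $t$ adjacent to $s$, and whose component $W_{s_1}\to W_{s_0}$ is
$$\sum_jc_j\,e_1^{k-j}e_2^j\longmapsto c_k\,(w\cdot e_1^k).$$
Other normalizations differ by a nonzero scalar. Translating by $w$, we see that the component $W_{s_0}\to W_{s_1}$ has image the $I$-stable line of $\sigma$.

An irreducible admissible representation of $G$ is *supersingular* if it is a quotient of $W/TW$ for some $\sigma$. Following [Ju23], an irreducible representation of $[G]_2$ is *supersingular* if it is a direct summand of the restriction of such a representation.

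**Lemma 4.2.** *For each $i$, the map $\mathscr L\mapsto V_{s_i}(\mathscr L)$ is a bijection from $\mathcal P$ to the set of Serre weights of $G_i$.*

*Proof.* By symmetry we may take $i=1$. In the notation of Lemma 2.2, $V_{s_1}$ is dual to $\mathrm{Sym}^{k_1}\bar{\mathbb F}^2\otimes\psi_1$, and duality permutes the Serre weights. So we must show that each pair $(k_1,\psi_1)$, with $0\le k_1\le p-1$ and $\psi_1$ smooth, comes from exactly one element of $\mathcal P$.

Necessarily $k_0=p-1-k_1$, and (2) becomes
$$\psi_0|_J=(\mu_0\mu_1)^{k_1}\,\psi_1|_J.$$
Smooth characters $G_i\to\bar{\mathbb F}^*$ factor through the determinant, because $\mathrm{SL}_2(\mathcal O_K)$ is generated by two unipotent pro-$p$ subgroups. The character $\mu_0\mu_1$ also factors through the determinant, and $\det J=\det G_0$. So there is exactly one smooth solution $\psi_0$. ∎

**Proposition 4.3.** *Let $\mathscr L\in\mathcal P$ and $\sigma=V_{s_1}(\mathscr L)$. Write $W=W^{\mathrm{ev}}\oplus W^{\mathrm{odd}}$ according to the parity of the vertices. Then*
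$$\pi(\mathscr L)\cong W^{\mathrm{odd}}/TW^{\mathrm{ev}},\qquad W/TW\cong\mathrm{Ind}_{[G]_2}^G\pi(\mathscr L).$$

*Proof.* We identify $W^{\mathrm{odd}}$ with $\bigoplus_{s\text{ odd}}V_s$, since both are $\text{c-ind}_{G_1}^{[G]_2}\sigma$.

For an even vertex $t$, put $B_t=\bigoplus_{a\ni t}E_a$. The edges through $t$ have distinct odd ends, so $B_t$ embeds in $W^{\mathrm{odd}}$. By Lemma 4.1, $B_t$ also maps onto $V_t$. The kernel $R_t$ of this map has dimension
$$(p+1)-(k_0+1)=k_1+1.$$
Each edge has exactly one even end. Eliminating the even summands from (3) therefore gives
$$\pi=W^{\mathrm{odd}}\Big/\sum_{t\text{ even}}R_t.$$
It remains to show that $TW_{s_0}=R_{s_0}$.

The projection of $TW_{s_0}$ to $V_{s_1}$ is the $I$-stable line, which is $E$. As $G_0$ permutes the neighbours of $s_0$ transitively, we get $0\ne TW_{s_0}\subset B_{s_0}$. Now consider the $G_0$-equivariant composite
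$$V_{s_0}(\mathscr L^w)\cong W_{s_0}\xrightarrow{\ T\ }B_{s_0}\longrightarrow V_{s_0}(\mathscr L).$$
The weight of $\mathscr L$ is odd, so $\mathscr L^w\not\cong\mathscr L$ by Proposition 2.3. By Lemma 4.2, the two ends are non-isomorphic irreducible representations. The composite is therefore zero, that is, $TW_{s_0}\subset R_{s_0}$.

Since $W_{s_0}$ is irreducible, $T$ is injective on it. Both spaces thus have dimension $k_1+1$, and they are equal. This proves the first isomorphism. The second follows because $W/TW$ is the direct sum of $W^{\mathrm{odd}}/TW^{\mathrm{ev}}$ and its translate by $w$. ∎

### 4.3. Irreducibility

From now on $K=\mathbb Q_p$. For $\mathscr L\in\mathcal P$, let $M_n\subset\pi$ be the span of the lines $E_a$ with $a\in A_n$. Put $M=\sum_nM_n$.

**Lemma 4.4.**

1. *For every $v\in\pi$, we have $\alpha^{-2m}v\in M$ for all large $m$.*
2. *For every nonzero $v\in M$, the sequence $v,\ (u-1)v,\ (u-1)^2v,\dots$ is eventually zero, and its last nonzero term spans $E$.*

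*Proof.* (1) The vector $v$ lies in a finite sum of lines $E_a$. Apply (T1).

(2) Let $a\in A_n$, and let $s$ be its end farther from $s_0$. The other $p$ edges through $s$ lie in $A_{n+1}$, and their lines span $V_s\supset E_a$ by Lemma 4.1. Hence
$$E=M_0\subset M_1\subset M_2\subset\cdots,$$
and $v$ lies in some $M_n$.

By smoothness, $(u-1)^{p^N}=u^{p^N}-1$ vanishes on $M_n$ for large $N$. By (T2), $M_n$ is generated by one vector as an $\bar{\mathbb F}[u]$-module. So $u-1$ acts on $M_n$ as a single nilpotent Jordan block. Its kernel is a line, and this line is $E$ because $u$ fixes $E$. ∎

**Proposition 4.5.** *For $\mathscr L\in\mathcal P$, the representation $\pi(\mathscr L)$ is irreducible and admissible, and it determines $\mathscr L$.*

*Proof.* By Lemma 4.4, a nonzero subrepresentation contains a nonzero vector of $M$, and hence contains $E$. By Lemma 4.1, $E$ is nonzero and generates $\pi$. So $\pi$ is irreducible.

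Let $\phi:\pi(\mathscr L)\to\pi(\mathscr L')$ be an isomorphism, and use primes for the objects attached to $\mathscr L'\in\mathcal P$. Choose $v\ne0$. After replacing $v$ by $\alpha^{-2m}v$ with $m$ large, we have both $v\in M$ and $\phi(v)\in M'$. Since $\phi$ commutes with $u$, Lemma 4.4(2) gives $\phi(E)=E'$. Taking the spans of the $G_1$-translates gives $V_{s_1}(\mathscr L)\cong V_{s_1}(\mathscr L')$. So $\mathscr L\cong\mathscr L'$ by Lemma 4.2.

For admissibility, note that $M$ is $I$-stable and that its space of $u$-fixed vectors is $E$. The quotient $\pi/M$ is spanned by the lines $E_a$ with $a\in wA$. As in Lemma 4.4, it is an increasing union of cyclic modules for the unipotent operator $wuw^{-1}$. This operator therefore fixes at most a line in $\pi/M$. Both $u$ and $wuw^{-1}$ lie in $I_1$, so $\dim\pi^{I_1}\le2$.

If $N$ is an open normal subgroup of $I_1$, then $\pi^N$ is a representation of the finite $p$-group $I_1/N$ whose invariants have dimension at most $2$. It embeds in two copies of the regular representation, so it is finite-dimensional. ∎

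### 4.4. Proof of Theorem 2

The map $\mathscr L\mapsto\pi(\mathscr L)$ is injective by Proposition 4.5. For $\mathscr L\in\mathcal P$ and $\sigma=V_{s_1}(\mathscr L)$, Propositions 4.3 and 4.5 show that
$$(W/TW)|_{[G]_2}\cong\pi(\mathscr L)\oplus\pi(\mathscr L^w)\tag{4}$$
is a sum of two irreducible admissible representations.

In particular $W/TW$ has finite length, so it has an irreducible quotient $\rho$. The restriction of $\rho$ is a direct summand of (4), so $\rho$ is admissible, hence supersingular. This restriction contains $\pi(\mathscr L)$, because $\pi(\mathscr L)$ generates $W/TW$ under $G$. Thus $\pi(\mathscr L)$ is supersingular.

Conversely, every Serre weight is $V_{s_1}(\mathscr L)$ for some $\mathscr L\in\mathcal P$, by Lemma 4.2. By (4), every supersingular representation of $[G]_2$ is then of the form $\pi(\mathscr L)$ or $\pi(\mathscr L^w)$. So the map is surjective. ∎

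*Remark.* The two summands in (4) are exchanged by $w$, and they are non-isomorphic by Propositions 2.3 and 4.5. Hence $W/TW$ is itself irreducible, which is Breuil's theorem [Br03].
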